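# Wu's list decoder without error locators or rational interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that Reed–Solomon codes can be list decoded up to the Johnson radius, and narrow-sense binary BCH codes up to the binary Johnson radius, using a small interpolation multiplicity. We give one short proof of both results, with Wu's multiplicity and list size. We take the products of degree $\ell$ of two Berlekamp–Welch polynomials, impose $m$ divisibility conditions, and count zeros. The proof uses no error locators, key equation, Gröbner bases, Padé approximation or characteristic-two identities. It covers all binary alternant codes. We also prove Wu's running-time bounds and correct two constants in his statement.

## 1. Introduction

### 1.1 The theorem

Let $F=\mathbb F_q$. Fix distinct $\alpha_1,\dots,\alpha_n\in F$, nonzero $v_1,\dots,v_n\in F$, and an integer $1\le d<n$. Put $G=\prod_i(x-\alpha_i)$, and let

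$$C=\{(v_1f(\alpha_1),\dots,v_nf(\alpha_n)) : f\in F[x],\ \deg f\le n-d\}$$

be the generalized Reed–Solomon code. We identify a codeword with its polynomial $f$, and treat two cases together.

- **$\kappa=1$:** the code is $C$, and the received word lies in $F^n$.
- **$\kappa=2$:** the code is $C\cap\{0,1\}^n$, the received word is binary, and $2d\le n$.

Cyclic Reed–Solomon codes, binary BCH codes of designed distance $d$, and their shortenings are included. They are defined by checks $\sum_i c_i\alpha_i^{b+j}=0$ for $0\le j\le d-2$. Over $F$, these checks define $C$ with $v_i=1/(\alpha_i^bG'(\alpha_i))$. Indeed, Lagrange's formula gives $\sum_i g(\alpha_i)/G'(\alpha_i)=0$ when $\deg g\le n-2$, and both spaces have dimension $n-d+1$.

Set $D=d/n$ and $\rho=\sqrt{1-\kappa D}$. The Johnson radius is

$$J=\frac{n(1-\rho)}{\kappa}=\frac{d}{1+\rho}.$$

It satisfies $d/2<J\le d$ and is the smaller root of $\Delta(t)=\kappa t^2-n(2t-d)$.

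*Cost* means the expected number of operations in $F$, under Wu's assumption $q\le 2^n$. Randomness is used only to find roots of univariate polynomials.

**Theorem.**

**(a)** *Let $t\ge0$ be real, and let $m\ge1$ and $\ell\ge\kappa m$ be integers such that*

$$\sigma:=(\ell+1)\Bigl(\kappa mt-\ell\bigl(t-\tfrac d2\bigr)\Bigr)-\kappa n\binom{m+1}{2}>0. \tag{1}$$

*The decoder of Section 3, with multiplicity $m$, finds all codewords within distance $t$ of the received word. There are at most $\ell$ of them. The cost is $O(n^2\ell^3+n\ell^4\log^3(n\ell))$.*

**(b)** *For every $t$ with $d/2<t<J$, the hypotheses of (a) hold for Wu's parameters*

$$m=1+\left\lfloor\frac{(2t-d)(n-t)}{\Delta(t)}\right\rfloor,\qquad \ell=\left\lfloor\frac{\kappa mt}{2t-d}\right\rfloor. \tag{2}$$

**(c)** *Fix $D$ and $0<\epsilon<1$. The radius $t=\epsilon d/2+(1-\epsilon)J$ is reached with constant multiplicity, constant list size and cost $O(n^2)$. If $\rho>0$, then $m\le 1/(\epsilon\rho)$. If $\kappa=1$, then also*

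$$m\le\frac1\epsilon+\frac{(1-\rho)^2}{4\rho},$$

*so $m\le\lceil1/\epsilon\rceil$ whenever $D\le0.97$.*

**(d)** *Fix $D$. The radius $J$ itself is reached with multiplicities $O(n)$, list size $O(n)$ and cost $O(n^5\log^3n)$.*

Parts (a) and (b) give the decoding guarantees of Theorems 2 and 5 of Wu [1], with the same radius, multiplicity and list size. Part (d) implies the bound $O(n^6(1-\rho)^8)$ of his Theorems 3 and 6, which he also derives for fixed $D$.

Part (c) gives his Theorems 4 and 7, with one necessary change. He states the multiplicities $\lfloor1/\epsilon\rfloor$ and $\lfloor1/(2\epsilon)\rfloor$, and his algorithm can fail with those values. Section 7 gives counterexamples.

### 1.2 Previous proofs

Guruswami and Sudan [2] first reached $J$ for Reed–Solomon codes. For binary alternant codes, $J$ can be reached by the Koetter–Vardy method [3]; see Augot, Barbier and Couvreur [4] and Bernstein [5]. At high rates these decoders use multiplicities much larger than (2). The small multiplicity is the point of Wu's theorem.

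Wu's proof analyses the Berlekamp–Massey iteration. Trifonov [6] and Ali and Kuijper [7] simplified it using Gröbner bases of modules. The simplest treatment I know that includes a binary case is that of Beelen, Høholdt, Nielsen and Wu [8], for Reed–Solomon and irreducible binary Goppa codes; see also [9]. Shany and Berman [10] adapted it to BCH codes. That route has five ingredients:

1. Express the unknown error locator in a reduced module basis, and bound the degrees of its coefficients.
2. Prove a rational interpolation theorem, with multiplicities at points of $F\times\mathbb P^1$.
3. Show that the same interpolation polynomial works for fewer than $t$ errors.
4. Find rational roots by power series and Padé approximation, and convert them to codewords.
5. For binary codes, redo the first step using characteristic-two identities specific to the code family.

Faster interpolation algorithms than ours are known [8, 11], and no speed record is claimed here.

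### 1.3 What is new

The contribution is a proof without these five ingredients. It rests on two observations.

First, suppose that $A(x,y)$ and $B(x,y)$ vanish at all received points. After substituting $y=f(x)$, every form of degree $\ell$ in $A,B$ vanishes to order $\ell$ at each *correct* position. So we need to impose conditions only to obtain zeros at the *errors*. This is where the small multiplicity comes from. The message $f$ is then an ordinary polynomial root.

Second, a binary error has a known value. This doubles the order of vanishing at each error, and it is all that the binary case needs.

The two lemmas of Section 2 are standard, and we prove them in full. Products of interpolation polynomials were used by Trifonov [12], and refinement of the Berlekamp–Welch module by Nielsen and Zeh [13], in both cases to speed up Guruswami–Sudan interpolation. I have not seen them used to derive Wu's theorem.

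## 2. Two elementary lemmas

Give $F[x,y]$ the weighted degree with $\deg x=1$ and $\deg y=n-d$. Then $\deg P(x,f(x))\le\deg P$ for every codeword $f$. Angle brackets denote $F[x]$-spans.

A *family* is a list $P_0,\dots,P_\ell\in F[x,y]$, linearly independent over $F[x]$, in which each $P_\nu$ carries an integer *label* that is at least $\deg P_\nu$.

The first lemma is the elimination step of Beckermann–Labahn [14] and Kötter [15]. We need no minimality property of its output.

**Lemma 1.** *Let $P_0,\dots,P_\ell$ be a family in $\langle b_0,\dots,b_\ell\rangle$, and let each of $H_0,\dots,H_\ell$ be a product of factors $x-\alpha_i$. One can transform the family into a family of the same size in $\langle H_0b_0,\dots,H_\ell b_\ell\rangle$, increasing the sum of the labels by at most $\sum_j\deg H_j$.*

*Proof.* We use induction on $\sum_j\deg H_j$; there is nothing to do if it is zero. Otherwise perform the following *round*.

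Choose $\alpha$ such that $S=\{j:H_j(\alpha)=0\}$ is nonempty. Sort the family by increasing label. Write $P_\nu=\sum_jE_{\nu j}(x)b_j$, and put $e_\nu=(E_{\nu j}(\alpha))_{j\in S}\in F^S$. Simultaneously for all $\nu$:

- If $e_\nu=\sum_{h<\nu}c_he_h$ for some $c_h\in F$, replace $P_\nu$ by $P_\nu-\sum_{h<\nu}c_hP_h$ and keep its label.
- Otherwise, multiply $P_\nu$ by $x-\alpha$ and add one to its label.

The transformation is triangular with nonzero diagonal, so it preserves independence. The labels remain valid because of the sorting. The second case occurs at most $|S|$ times.

For $j\in S$, all coefficients of $b_j$ are now divisible by $x-\alpha$. For these $j$, replace $b_j$ by $(x-\alpha)b_j$ and $H_j$ by $H_j/(x-\alpha)$. This lowers $\sum_j\deg H_j$ by $|S|$. ∎

The second lemma is due to Roth and Ruckenstein [16].

**Lemma 2.** *Given $0\ne Q\in F[x,y]$ with $\deg_yQ\le\ell$, one can compute a list of at most $\ell$ polynomials that contains every $f$ with $\deg f\le n-d$ and $Q(x,f)=0$.*

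*Proof.* We may assume $x\nmid Q$. For any $P$ with $x\nmid P$, put $\mu(P)=\deg_yP(0,y)$. For each root $\gamma\in F$ of $P(0,y)$, of multiplicity $\mu_\gamma$, define a child

$$P_\gamma=P(x,\gamma+xy)/x^a,$$

where $x^a$ is the largest power of $x$ dividing the numerator. If $P(x,f)=0$, then $\gamma=f(0)$ is such a root and $P_\gamma(x,(f-\gamma)/x)=0$. So the coefficients of each desired $f$ appear along a path of length $n-d+1$ in the tree rooted at $Q$.

The coefficient of $y^j$ in $P(x,\gamma+xy)$ is divisible by $x^j$. For $j=\mu_\gamma$ it is not divisible by $x^{j+1}$. Therefore

$$\mu(P_\gamma)\le a\le\mu_\gamma. \tag{3}$$

Since $\sum_\gamma\mu_\gamma\le\mu(P)$, the multiplicities $\mu_\gamma$ on each level sum to at most $\ell$. Hence each level has at most $\ell$ nodes. ∎

## 3. The decoder and its correctness

Let $r_i$ be the $i$th received symbol divided by $v_i$. Position $i$ is an *error* for a codeword $f$ if $f(\alpha_i)\ne r_i$. Let $R$ be the Lagrange interpolant with $R(\alpha_i)=r_i$.

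If $\kappa=1$, put $W=0$. If $\kappa=2$, then at an error $f(\alpha_i)-r_i$ equals a known value $\eta_i=\pm1/v_i$, determined by the received bit. In that case let $W$ be the Lagrange interpolant with $W(\alpha_i)=1/\eta_i$ for all $i$. Define

$$V=y-R,\qquad U=G\,(1-WV).$$

Both have $y$-degree at most one, and $G=U+GWV\in\langle U,V\rangle$. Directly from the definitions:

> **(∗)** After substituting $y=f(x)$ for a codeword $f$, both $U$ and $V$ vanish at every correct position, and $U$ vanishes to order at least $\kappa$ at every error.

**Step 1.** Apply Lemma 1 to the family $1,y$, labelled $0,n-d$, with $(b_0,b_1)=(1,V)$ and $(H_0,H_1)=(G,1)$. This gives a family

$$A,B\in\langle G,V\rangle\subseteq\langle U,V\rangle$$

whose labels sum to at most $2n-d$.

**Step 2.** Consider the products $A^\nu B^{\ell-\nu}$ for $0\le\nu\le\ell$. They are independent, because $A/B\in F(x)(y)$ lies outside $F(x)$ and is therefore transcendental over it. Label each product by the sum of the labels of its factors. These labels total at most $\binom{\ell+1}{2}(2n-d)$.

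Apply Lemma 1 to this family with

$$b_j=U^jV^{\ell-j},\qquad H_j=G^{\kappa\max(m-j,\,0)}\qquad(0\le j\le\ell).$$

This imposes $\sum_j\deg H_j=\kappa n\binom{m+1}{2}$ linear conditions. Let $Q$ be a member of the resulting family with the smallest label. Then $Q\ne0$ and $\deg_yQ\le\ell$. Averaging the labels gives

$$\deg Q\le\ell\Bigl(n-\frac d2\Bigr)+\frac{\kappa n}{\ell+1}\binom{m+1}{2}. \tag{4}$$

**Step 3.** Apply Lemma 2 to $Q$. Output the candidates that are codewords within distance $t$.

**Proof of correctness.** Let $f$ be a codeword with $e\le t$ errors, and substitute $y=f(x)$. By (∗), each $H_jb_j$ vanishes to order at least $\ell$ at every correct position. At every error it vanishes to order at least

$$\kappa\max(m-j,0)+\kappa j\ge\kappa m.$$

The same holds for $Q$, which lies in the span of the $H_jb_j$. Since $\ell\ge\kappa m$, the number of zeros of $Q(x,f(x))$, counted with multiplicity, is at least

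$$\ell(n-e)+\kappa me\ \ge\ \ell(n-t)+\kappa mt. \tag{5}$$

The right side of (5) exceeds that of (4) by $\sigma/(\ell+1)>0$. Hence $Q(x,f(x))=0$, and Step 3 outputs $f$. ∎

This proves (a) for both kinds of code, except for the cost.

## 4. The cost

We use two textbook facts [17, Chapters 8, 9 and 14]:

- Polynomials of degree at most $N$ can be multiplied, and divided with remainder, in $O(N\log^2N)$ operations.
- The roots in $\mathbb F_q$ of a polynomial of degree $\mu$, with their multiplicities, can be found in an expected $O(\mu^3\log q)$ operations.

**Setting up.** Computing $G,R,W$ costs $O(n^2)$. The polynomials $A,B$, and their coordinates with respect to $U,V$, have $x$-degree $O(n)$. Expanding the products $A^\nu B^{\ell-\nu}$, both in powers of $y$ and in the $b_j$, therefore takes $O(\ell^3)$ multiplications in degree $O(n\ell)$.

**Lemma 1.** We use the usual halving recursion [14]. The pairs $(\alpha,S)$ for all rounds can be fixed in advance. There are $N=\deg\operatorname{lcm}_j(H_j)\le2n\ell$ rounds.

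A round multiplies $E=(E_{\nu j})$ on the left by a matrix with entries of degree at most one, and then divides some columns by $x-\alpha$. Gaussian elimination finds this matrix from $E(\alpha)$ and the labels in $O(\ell^3)$ operations.

For a block of consecutive rounds, let $K$ be the product of their factors $x-\alpha$. We compute the product $T$ of their matrices, and the new labels, from $E\bmod K$ and the old labels. Split the block into halves, with $K=K_1K_2$.

1. Recursively compute $T_1$ from $E\bmod K_1$.
2. Form $T_1\cdot(E\bmod K)$ and perform the column divisions of the first half. Each column's divisor divides $K_1$, so the divisions are exact and give the new $E$ modulo $K_2$.
3. Recursively compute $T_2$, and return $T=T_2T_1$.

Outside the recursive calls, this takes $O(\ell^3)$ multiplications and divisions in degree $O(\deg K)$. The moduli and divisors are precomputed along the same recursion tree at no greater cost. The total is $O(\ell^3N\log^3N)=O(n\ell^4\log^3(n\ell))$. Applying $T$ to the original family also fits this bound.

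**Lemma 2.** At a node $P$ with $h\le n$ levels remaining, keep only $P\bmod x^{h\mu(P)+1}$. By (3), the required truncation of a child $P_\gamma$ is determined by $P\bmod x^{h\mu_\gamma+1}$. Computing it takes $O(h\mu_\gamma\ell^2)$ operations.

The $\mu_\gamma$ on a level sum to at most $\ell$. So a level costs $O(n\ell^3+\ell^3\log q)=O(n\ell^3)$, and the whole tree costs $O(n^2\ell^3)$. Checking the candidates costs $O(n^2\ell)$. This completes (a). ∎

## 5. The parameters

**Proof of (b).** Put $w=2t-d$ and $\lambda=\kappa mt/w$, so that $\ell=\lfloor\lambda\rfloor$. Since $d/2<t<d$, we have $0<w<t$, and hence $\ell\ge\kappa m$. Also

$$(\ell+1)(2\lambda-\ell)=\lambda(\lambda+1)+(\lambda-\ell)(\ell+1-\lambda)\ge\lambda(\lambda+1).$$

Therefore

$$\sigma\ge\frac w2\lambda(\lambda+1)-\kappa n\binom{m+1}{2}=\frac{\kappa m}{2w}\bigl(m\Delta(t)-w(n-t)\bigr).$$

This is positive, by $\Delta(t)>0$ and the choice of $m$. ∎

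**Proof of (c).** The parameters (2) depend only on $D$ and $t/n$, hence only on $D$ and $\epsilon$. Part (a) then gives constant list size and cost $O(n^2)$.

We have $\Delta(t)=(J-t)(2n-\kappa J-\kappa t)$ and $(2t-d)/(J-t)=2(1-\epsilon)/\epsilon$. Thus

$$m\le1+\frac{1-\epsilon}{\epsilon}\,\theta,\qquad\text{where }\theta=\frac{2(n-t)}{2n-\kappa J-\kappa t}.$$

The denominator of $\theta$ is at least $2n\rho$. So $\theta\le1/\rho$, which gives $m\le1/(\epsilon\rho)$.

For $\kappa=1$ we have $J-t=\epsilon n(1-\rho)^2/2$, and so

$$\theta=1+\frac{J-t}{2n-J-t}\le1+\frac{\epsilon(1-\rho)^2}{4\rho}.$$

This gives the second bound. Finally, $(1-\rho)^2<4\rho$ when $D\le0.97$. ∎

**Proof of (d).** The parameters (2) grow without bound as $t\to J$, and an integer can lie very close to $J$. We avoid this by guessing whether position 1 is an error.

Take $t=J=\tau n$, so that $0<\tau<1$ and $\tau\le1/\kappa$. Put

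$$\ell=2\left\lceil\frac{n}{\tau(1-\tau)}\right\rceil,\qquad u=\tau(\ell+1),\qquad u'=(1-\tau)(\ell+1),\qquad m=\lfloor u\rfloor.$$

Then $\ell=O(n)$ and $u,u'>n+1$. Also $\kappa m\le\ell$; for $\kappa=2$ this uses that $\ell$ is even.

The equation $\Delta(J)=0$ gives $J-d/2=\kappa\tau^2n/2$. Substituting in the definition of $\sigma$ and using $(u-m)^2\le u-m$, we get

$$\sigma=-\frac{\kappa n}{2}\bigl((u-m)^2+m-\tau u\bigr)\ge-\frac{\kappa n}{2}(1-\tau)u\ge-\frac{\kappa n}{2}\min(u,u').$$

Run the decoder twice, changing the multiplicity at position 1 to $m_1=0$ and then to $m_1=\ell$. That is, give $x-\alpha_1$ the exponent $\kappa\max(m_1-j,0)$ in $H_j$. Recall that $\sigma$ is $\ell+1$ times the gap between the zero count (5) and the degree bound (4). Let $f$ be a codeword within distance $J$.

*If position 1 is correct,* the first run leaves (5) unchanged and imposes fewer conditions. It increases $\sigma$ by

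$$\kappa\binom{m+1}{2}\ge\frac\kappa2u(u-1)>\frac{\kappa n}{2}u.$$

*If position 1 is an error,* the second run adds $\kappa(\ell-m)$ zeros to (5). After paying for the extra conditions, it increases $\sigma$ by

$$\kappa\left[(\ell+1)(\ell-m)-\binom{\ell+1}{2}+\binom{m+1}{2}\right]=\kappa\binom{\ell+1-m}{2}\ge\frac\kappa2u'(u'-1)>\frac{\kappa n}{2}u'.$$

In either case the gap becomes positive, so one of the runs finds $f$. There are at most $2\ell$ outputs, and Section 4 bounds the cost by $O(n^5\log^3n)$. ∎

The proof of the theorem is complete. The remaining sections compare it with [1].

## 6. Why $m$ is Wu's multiplicity

By construction $Q=\Phi(x;A,B)$, where $\Phi(x;Y,Z)$ is a form of degree $\ell$ in $Y,Z$. Write $A=A_0+A_1y$ and $B=B_0+B_1y$. The determinant

$$A_0B_1-A_1B_0=B_1A-A_1B$$

is nonzero, has degree at most $n$, and vanishes at every $\alpha_i$. So it is a nonzero constant times $G$. The corresponding determinant of $U,V$ is $G$, and hence $\langle A,B\rangle=\langle U,V\rangle$.

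For $\kappa=1$ we have $U=G$. The conditions of Step 2 therefore say exactly that $\Phi$ lies in the ideal $(G,\ B_1Y-A_1Z)^m$. Equivalently, $\Phi$ has multiplicity at least $m$ at each point $(\alpha_i,\ A_1(\alpha_i):B_1(\alpha_i))$. This is Wu's rational interpolation problem, in the form used in [6, 7].

On the other hand, $Q/G^m$ lies in the span of the polynomials $G^{\max(j-m,0)}V^{\ell-j}$. So

$$\Phi(x;A,B)/G^m$$

is a Guruswami–Sudan interpolation polynomial of multiplicity $\ell-m$. This identity explains the duality between the parameters of the two algorithms observed in [8].

For $\kappa=2$, the modulus $G$ becomes $G^2$, which corresponds to Wu's variable $x^2$. For narrow-sense BCH codes he also restricts to polynomials in $x^2$, halving the numbers of unknowns and equations. We forgo this constant-factor saving, which does not affect the parameters (2) or the asymptotic cost.

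## 7. Two constants in Wu's statement

Theorems 4 and 7 of [1] claim the radius $t=\lfloor\epsilon d/2+(1-\epsilon)J\rfloor$ with $m=\lfloor1/(\kappa\epsilon)\rfloor$. Wu's algorithm outputs at most $\ell$ codewords, where $\ell$ is his $y$-degree $P_y$. In the following examples the true list is longer.

**Reed–Solomon codes.** Take $n=100$, $d=99$ and $\epsilon=0.55$. Then $J=90$, $t=67$, $m=1$ and $\ell=\lfloor67/35\rfloor=1$. Form a word by copying three distinct codewords on disjoint sets of $33$, $33$ and $34$ positions. All three lie within distance $67$ of it.

**BCH codes.** Take the narrow-sense $[63,7,31]$ BCH code, which is the punctured first-order Reed–Muller code in six variables, and $\epsilon=1/4$. Then $J=(63-\sqrt{63})/2$, $t=24$, $m=2$ and $\ell=5$. The bent function $z_1z_2+z_3z_4$ is at distance $6$ from $16$ affine functions on $\mathbb F_2^4$, and hence at distance $24$ from $16$ affine functions on $\mathbb F_2^6$. After puncturing, at least $16$ codewords lie within distance $24$ of it.

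So these two values must be changed. Part (c) keeps Wu's radius, constant list size and quadratic cost, with multiplicity of the same order $1/\epsilon$.
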